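# A short proof that the second local multiplier algebra of a type I C\*-algebra is its injective envelope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Argerami, Farenick and Massey proved that the Fell algebra $A$ of a Hilbert bundle $\Omega$ over a Stonean space satisfies $M_{\rm loc}(M_{\rm loc}(A))=I(A)=B(\Omega_{\rm wk})$. We give a short proof that uses no structure theory of AW\*-algebras or their modules. The first equality comes from the parallelogram law, and the second from one Hahn–Banach extension. Our proof of the first equality applies to every C\*-algebra with an essential postliminal ideal, separable or not. This proves a conjecture of the same authors.

## 1. Introduction

Ideals are closed and two-sided. For a C\*-algebra $A$, let $I(A)$ be its injective envelope. Let $M_{\rm loc}(A)=\varinjlim M(J)$, where $J$ runs over the essential ideals of $A$.

### The theorem

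Let $\Delta$ be a Stonean space and put $Z=C(\Delta)$. Let $(H_t)_{t\in\Delta}$ be Hilbert spaces, with inner products linear in the first variable. For vector fields $\xi,\eta$, write $\langle\xi,\eta\rangle$ and $|\xi|$ for the functions $t\mapsto\langle\xi(t),\eta(t)\rangle$ and $t\mapsto\|\xi(t)\|$.

A *continuous Hilbert bundle* is a $Z$-module $\Omega$ of vector fields, closed under local uniform approximation, such that $|\omega|\in Z$ for all $\omega\in\Omega$ and $\{\omega(t):\omega\in\Omega\}=H_t$ for all $t$. It is a Hilbert $Z$-module. Put
$$\Omega_{\rm wk}=\{\nu:\ |\nu|\text{ is bounded and }\langle\nu,\omega\rangle\in Z\text{ for all }\omega\in\Omega\}.$$

The *Fell algebra* of $\Omega$ [6] is the C\*-algebra of fields $a(t)\in K(H_t)$ with the following two properties.

- The functions $t\mapsto\|a(t)\|$ and $\langle a\omega,\eta\rangle$, for $\omega,\eta\in\Omega$, are continuous.
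- Given $\varepsilon>0$, each point has a neighbourhood on which $\|a(t)-p(t)a(t)p(t)\|<\varepsilon$. Here $p(t)$ projects onto the span of $\omega_1(t),\dots,\omega_n(t)$, for some $n\ge0$ and some $\omega_j\in\Omega$ that are pointwise linearly independent on that neighbourhood.

As in [2], a Hilbert $Z$-module is a *Kaplansky–Hilbert module* if the following hold for every family $(e_i)$ of orthogonal projections in $Z$:

1. If $e_i\nu=0$ for all $i$, then $(\sup e_i)\nu=0$.
2. If $\sup e_i=1$ and $(\nu_i)$ is bounded, then some $\nu$ satisfies $e_i\nu=e_i\nu_i$ for all $i$.

The third condition in [2], that $Z\nu=0$ implies $\nu=0$, is automatic because $1\in Z$. We write $B(\cdot)$ and $K(\cdot)$ for the adjointable and the compact module operators.

**Theorem A** (Argerami–Farenick–Massey [2, Theorems 2.6, 3.1, 4.1]). *Let $A$ be the Fell algebra of a continuous Hilbert bundle $\Omega$ over a Stonean space.*

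(a) *For $\nu,\mu\in\Omega_{\rm wk}$, the function $\langle\nu,\mu\rangle$ agrees off a meagre set with a unique $[\nu,\mu]\in Z$. With this inner product, $\Omega_{\rm wk}$ is a Kaplansky–Hilbert module containing $\Omega$ as a closed submodule, and $\Omega^\perp=0$.*

(b) *With the pointwise actions,*
$$K(\Omega)=A\subset B(\Omega)\subset B(\Omega_{\rm wk})=I(A)=I(B(\Omega)).$$

(c) *Inside this algebra,*
$$M(A)=B(\Omega)\subset M_{\rm loc}(A)=M_{\rm loc}(K(\Omega))\subset M_{\rm loc}(M_{\rm loc}(A))=B(\Omega_{\rm wk}).$$

In [2] the first equalities in (b) and (c) are stated only as inclusions.

### Previous results

For separable postliminal $A$, the equality $M_{\rm loc}(M_{\rm loc}(A))=I(A)$ goes back to Somerset [12]; see also [1, Theorem 4.2]. Somerset's method uses Polish spaces, and it does not cover Theorem A.

In [3, Theorem 6.7], Argerami, Farenick and Massey extended the equality to Fell algebras of Hilbert bundles over any locally compact Hausdorff space. That proof builds a direct limit of bundles and then relies on [2]. I know of no earlier proof of Theorem A simpler than the one in [2].

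At the end of [2, §4] the equality is conjectured for all C\*-algebras with an essential postliminal ideal. I know of no earlier proof of this conjecture.

### What is new

We give a shorter and more elementary proof of all of Theorem A. Its main step also proves the conjecture. Call $a\in A_+$ *abelian* if $\pi(a)$ has rank at most one for every irreducible representation $\pi$ of $A$.

**Theorem B.** *Let $A$ be a C\*-algebra whose abelian elements generate an essential ideal. This holds whenever $A$ has an essential postliminal ideal. Then*
$$M_{\rm loc}(M_{\rm loc}(A))=I(A).$$

There are two simplifications.

**Local multipliers.** The proof in [2] first computes $I(A)$. It then describes the abelian projections of $I(A)$ by Kaplansky's theory, identifies the ideal they generate, and approximates them using Baire category and gluing lemmas for sections. We show directly that $I(A)a\subset M_{\rm loc}(A)$ for abelian $a$, using the parallelogram law. No description of $I(A)$ is needed beyond its general construction.

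**Injectivity.** In [2], $B(\Omega_{\rm wk})$ is injective by two structure theorems: Kaplansky's theorem that it is a type I AW\*-algebra, and Hamana's theorem that such algebras are injective. We instead write down a completely positive retraction of $\prod_tB(H_t)$ onto it.

We keep three ideas from [2]: patching over a maximal disjoint family of open sets, finding an ideal of $I(A)$ inside $M_{\rm loc}(A)$ (see also [12]), and proving rigidity by rank-one compressions. No result of [2], [3] or [12] is used.

## 2. Standard facts

Write "ucp" for unital completely positive. Let $A^1$ be $A$ if $A$ is unital, and its unitization otherwise. A ucp map that fixes $A$ pointwise is an $A$-bimodule map. Products $\prod_tB(H_t)$ are injective, and so are their ucp retracts.

We use the following basic properties of the injective envelope, due to Hamana [8], with the Choi–Effros product; see [10, Chapter 15].

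**(E1)** Up to a \*-isomorphism fixing $A$, the algebra $I(A)$ is the unique injective C\*-algebra that contains $A^1$ unitally and is *rigid*: the identity is its only ucp self-map fixing $A$. Hence $I(B)=I(A)$ for every C\*-algebra $B$ with $A^1\subset B\subset I(A)$.

**(E2)** A ucp map on $I(A)$ that is completely isometric on $A^1$ is completely isometric.

**(E3)** If an injective C\*-algebra $N$ contains $A^1$ unitally, then there is a ucp idempotent $\Phi:N\to N$ that fixes $A$ and has range $I(A)$. The involution, matrix norms and matrix order of $I(A)$ are those of $N$. Its product is $x\circ y=\Phi(xy)$.

We also use Kadison's transitivity theorem, the correspondence between ideals and open subsets of the spectrum, and the fact that every nonzero postliminal C\*-algebra contains a nonzero abelian element. See [5, Chapters 2–4] and [11, Chapter 6]. For elementary Hilbert module theory, including $M(K(\Omega))=B(\Omega)$, see [9].

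## 3. Proof of Theorem B

Let $A$ be any nonzero C\*-algebra and let $T=\hat A$ be its spectrum, which need not be Hausdorff. Choose a representation $(\pi_t,H_t)$ in each class $t\in T$. Setting $a(t)=\pi_t(a)$, we regard $A^1$ as a unital subalgebra of
$$N=\prod_{t\in T}B(H_t).$$

The ideals of $A$ are the sets $A_U=\{a\in A:a=0\text{ off }U\}$ with $U\subset T$ open. The ideal $A_U$ acts nondegenerately on $H_t$ for $t\in U$. It is essential exactly when $U$ is dense. An element of $A$ that vanishes on a dense set is zero.

Realize $I=I(A)$ as $\Phi(N)$ by (E3), so that elements of $I$ are operator fields. Since $\Phi$ is an $A$-bimodule map, $x\circ a=xa$ and $a\circ x=ax$ for $x\in I$ and $a\in A$.

**Lemma 1.** *Let $y\in I$.*

(a) *If $D\subset T$ is dense, then $\|y\|=\sup_{t\in D}\|y(t)\|$.*

(b) *If $U$ is open, $s\in U$ and $\|y(s)\|>r\ge0$, then $\|y(t)\|>r$ throughout some nonempty open subset of $U$.*

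*Proof.* (a) Restriction to $D$ is a unital \*-homomorphism on $N$. It is injective on $A$, and hence on $A^1$, in which $A$ is essential. By (E2) it is isometric on $I$.

(b) Otherwise $D=(T\setminus U)\cup\{t:\|y(t)\|\le r\}$ is dense. Then (a) gives $\|ye\|\le r$ for every contraction $e\in A_U$. Along an approximate unit of $A_U$ we have $e(s)\to1$ strongly. So $\|y(s)\|\le r$, a contradiction. ∎

The next lemma is due to Frank and Paulsen [7, §4]. It has a quick proof in this setting.

**Lemma 2.** *For an essential ideal $J$ of $A$, the canonical map*
$$\{x\in I:xJ+Jx\subset J\}\longrightarrow M(J)$$
*is a \*-isomorphism. These maps identify $M_{\rm loc}(A)$ with the closure in $I$ of the union of the algebras on the left.*

*Proof.* Write $J=A_U$. If $xJ=0$, then $x$ vanishes on $U$, so $x=0$ by Lemma 1(a).

Suppose that $m\in N$ satisfies $mJ+Jm\subset J$. For $c\in J$ we have $\Phi(m)c=\Phi(mc)=mc$, and likewise $c\Phi(m)=cm$. Therefore
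$$\Phi(m)\text{ and }m\text{ define the same multiplier of }J,\quad\text{and}\quad\Phi(m)=m\text{ on }U.\tag{1}$$
Every multiplier of $J$ comes from such an $m$: apply the extension of $\pi_t|_J$ to $M(J)$ for $t\in U$, and put $m=0$ off $U$. So the map is onto.

Finally, a multiplier of $J$ multiplies every ideal contained in $J$. Thus the connecting maps of the direct limit become inclusions in $I$. ∎

The main step is the following.

**Proposition 3.** *If $a\in A$ is abelian and $x\in I$, then $xa\in M_{\rm loc}(A)$.*

*Proof.* Put $y=xa$ and fix $\varepsilon>0$.

*Claim. For every nonempty open set $U$ there are a nonempty open set $V\subset U$ and $b\in A$ such that $\|b\|\le\|y\|$ and $\|y(t)-b(t)\|\le\varepsilon$ on $V$.*

Let $R=\sup_{t\in U}\|y(t)\|$. If $R\le\varepsilon$, take $V=U$ and $b=0$. Otherwise choose $s\in U$ with
$$4\|y(s)\|^2>4R^2-\varepsilon^2.$$
Since $a(s)$ has rank at most one, Kadison transitivity gives $d\in Aa$ with $d(s)=x(s)a(s)=y(s)$. Truncate $d$ by setting
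$$b=g(dd^*)\,d,\qquad g(\lambda)=R/\max(R,\sqrt\lambda\,).$$
Then $b\in Aa$ and $\|b\|\le R$. Also $b(s)=y(s)$, because $\|d(s)\|\le R$. By Lemma 1(b), applied to $y+b$, there is a nonempty open set $V\subset U$ on which
$$\|y(t)+b(t)\|^2>4R^2-\varepsilon^2.$$
Both $y(t)$ and $b(t)$ lie in the linear space $B(H_t)a(t)$. All its elements have rank at most one, so on this space the operator norm is the Hilbert–Schmidt norm. For $t\in V$, the parallelogram law gives
$$\|y(t)-b(t)\|^2=2\|y(t)\|^2+2\|b(t)\|^2-\|y(t)+b(t)\|^2<\varepsilon^2.$$
This proves the claim.

Take a maximal family of disjoint nonempty open sets $V_i$, each admitting an element $b_i$ as in the claim. By the claim, $W=\bigcup_iV_i$ is dense. Define $m\in N$ by $m=b_i$ on $V_i$ and $m=0$ off $W$.

For $c\in A_{V_i}$ we have $mc=b_ic$ and $cm=cb_i$. So $m$ multiplies the essential ideal $A_W$, which is the closed span of the $A_{V_i}$. By (1) and Lemma 1(a), $\Phi(m)\in M_{\rm loc}(A)$ and
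$$\|y-\Phi(m)\|=\sup_{t\in W}\|y(t)-m(t)\|\le\varepsilon.$$
Since $\varepsilon$ was arbitrary, $y\in M_{\rm loc}(A)$. ∎

*Proof of Theorem B.* Let $J$ be the ideal of $A$ generated by the abelian elements. If $A$ has an essential postliminal ideal, then every nonzero ideal of $A$ contains a nonzero postliminal ideal. The latter has a nonzero abelian element. This element is abelian in $A$, because an irreducible representation of $A$ is zero or irreducible on any ideal. So $J$ is essential.

Now assume only that $J$ is essential. Put $B=M_{\rm loc}(A)\subset I$, and let $K$ be the ideal of $I$ generated by the abelian elements of $A$. If $a$ is abelian, then so is $a^{1/2}$. For $x,z\in I$, Proposition 3 therefore gives
$$x\circ a\circ z=(xa^{1/2})\circ(z^*a^{1/2})^*\in B.$$
Hence $K\subset B$. Moreover $K\supset J$, and $J$ has zero annihilator in $I$ by Lemma 2. So $K$ is an essential ideal of $B$.

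By (E1), $I(B)=I$. Every element of $I$ multiplies $K$. Lemma 2, applied to $B$, now gives
$$I=M(K)\subset M_{\rm loc}(B)\subset I.\qquad∎$$

## 4. Proof of Theorem A

We return to the bundle $\Omega$ over $\Delta$. Put $E=\Omega_{\rm wk}$, let $\mathcal H$ be the space of all bounded vector fields, and let $N=\prod_{t\in\Delta}B(H_t)$.

Since $C(\Delta,\mathbb R)$ is order complete, the Hahn–Banach theorem holds for maps into it (Goodner and Nachbin; see [4, §4.3]). Extend its identity map to a contraction $\ell^\infty(\Delta,\mathbb R)\to C(\Delta,\mathbb R)$. This map is unital, hence positive. Complexifying gives a positive unital projection
$$P:\ell^\infty(\Delta)\to Z.$$
The state $f\mapsto Pf(t)$ takes the value $1$ on $\chi_U$ for each clopen neighbourhood $U$ of $t$. Hence
$$Pf(t)=f(t)\quad\text{whenever }f\text{ is continuous at }t.\tag{2}$$
Applying (2) to $(z-z(t))f$, with $z\in Z$ and $f$ bounded, shows that $P$ is $Z$-linear. Thus
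$$[\xi,\eta]=P\langle\xi,\eta\rangle$$
is a $Z$-valued semi-inner product on $\mathcal H$. It equals $\langle\xi,\eta\rangle$ when $\xi\in E$ and $\eta\in\Omega$.

### Step 1. The orthogonal projection onto $E$

For $\xi\in\mathcal H$ and $\omega\in\Omega$, the Cauchy–Schwarz inequality gives
$$|[\xi,\omega](t)|^2\le[\xi,\xi](t)\,\|\omega(t)\|^2.$$
By the Riesz theorem in each fibre, there is a unique vector field $Q\xi$ such that
$$\langle Q\xi,\omega\rangle=[\xi,\omega]\quad(\omega\in\Omega),\qquad\text{and}\qquad|Q\xi|^2\le[\xi,\xi].\tag{3}$$
So $Q$ is a $Z$-linear projection of $\mathcal H$ onto $E$. Applying $P$ to the inequality gives $[Q\xi,Q\xi]\le[\xi,\xi]$.

As in Hilbert space, a contractive projection is orthogonal. Indeed, let $\zeta=\xi-Q\xi$ and $\mu\in E$. Then $Q(\mu+\lambda\zeta)=\mu$, so $[\mu,\mu]\le[\mu+\lambda\zeta,\mu+\lambda\zeta]$ for all $\lambda\in\mathbb C$. This forces $[\zeta,\mu]=0$. That is,
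$$[Q\xi,\mu]=[\xi,\mu]\qquad(\xi\in\mathcal H,\ \mu\in E).\tag{4}$$

### Step 2. Proof of (a)

For $\nu\in E$, (3) gives $|\nu|^2\le[\nu,\nu]\le\sup_t\|\nu(t)\|^2$. So the module norm on $E$ is the supremum norm. Both $E$ and $\Omega$ are closed under uniform limits, so $E$ is a Hilbert module and $\Omega$ is a closed submodule. Since $\Omega$ fills every fibre, $\Omega^\perp=0$.

Let $e_i=\chi_{U_i}$, where the $U_i$ are disjoint clopen sets. Then $\sup e_i$ is the characteristic function of $\overline{\bigcup U_i}$. If $\nu\in E$ vanishes on each $U_i$, then every $\langle\nu,\omega\rangle$ vanishes on this closure, and hence so does $\nu$. This is axiom 1.

Given a bounded family $(\nu_i)$ in $E$, let $\xi=\nu_i$ on $U_i$ and $\xi=0$ elsewhere. Then $e_iQ\xi=Q(e_i\nu_i)=e_i\nu_i$. This is axiom 2.

Finally, for $\nu\in E$ we have the pointwise formula
$$|\nu|^2=\sup_{\omega\in\Omega}\big(2\operatorname{Re}\langle\nu,\omega\rangle-|\omega|^2\big).$$
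So $|\nu|^2$ is lower semicontinuous, and its points of discontinuity form a meagre set. By (2) and polarization, $[\nu,\mu]=\langle\nu,\mu\rangle$ off a meagre set. Uniqueness holds because the complement of a meagre set is dense.

### Step 3. $B(E)$ is injective

For $S\in B(E)$ and $\omega\in\Omega$,
$$|S\omega|^2\le[S\omega,S\omega]\le\|S\|^2|\omega|^2.\tag{5}$$
So there is a unique $\Gamma(S)\in N$ with $\Gamma(S)\omega=S\omega$ for all $\omega\in\Omega$.

In the other direction, for $x\in N$ and $\nu\in E$ put $\Lambda(x)\nu=Q(x\nu)$. By (4), $[\Lambda(x)\nu,\mu]=P\langle x\nu,\mu\rangle$ for $\mu\in E$. Hence $\Lambda(x)\in B(E)$, with adjoint $\Lambda(x^*)$.

Both maps are linear and unital. They are completely positive because, for $\omega_j\in\Omega$ and $\nu_j\in E$,
$$\sum_{i,j}\langle\Gamma(S_{ij})\omega_j,\omega_i\rangle=\sum_{i,j}[S_{ij}\omega_j,\omega_i],\qquad
\sum_{i,j}[\Lambda(x_{ij})\nu_j,\nu_i]=P\sum_{i,j}\langle x_{ij}\nu_j,\nu_i\rangle.$$

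The operator $\Lambda(\Gamma(S))-S$ vanishes on $\Omega$, so its adjoint has range in $\Omega^\perp=0$. Thus $\Lambda\Gamma=\mathrm{id}$. So $B(E)$ is a ucp retract of $N$, and is injective.

### Step 4. The inclusions

Estimate (5) also holds for operators in $B(\Omega)$. So $B(\Omega)$ is a unital C\*-subalgebra of $N$. Each $b\in B(\Omega)$ maps $E$ into $E$ pointwise, since $\langle b\nu,\omega\rangle=\langle\nu,b^*\omega\rangle$. This gives a unital \*-embedding $B(\Omega)\subset B(E)$.

The algebra $K(\Omega)$ is the closed span of the fields $\theta_{\omega,\eta}=\langle\,\cdot\,,\eta\rangle\omega$ with $\omega,\eta\in\Omega$. Each $\theta_{\omega,\omega}$ lies in $A$: in the definition of $A$, take $n=1$ and $\omega_1=\omega$ at points where $\omega\neq0$, and take $n=0$ at the other points. By polarization, $K(\Omega)\subset A$.

Conversely, let $a\in A$ and $\varepsilon>0$. Partition $\Delta$ into finitely many clopen sets, each inside a neighbourhood from the definition of $A$. On each set apply Gram–Schmidt to the corresponding $\omega_j$, and extend by zero. This gives finitely many $u_j\in\Omega$ such that $p=\sum_j\theta_{u_j,u_j}$ satisfies $\|a-pap\|\le\varepsilon$. Since
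$$pap=\sum_{i,j}\langle au_j,u_i\rangle\,\theta_{u_i,u_j}\in K(\Omega),$$
we conclude that $A=K(\Omega)$. This algebra acts nondegenerately on each fibre, so $A^1\subset B(E)$ unitally.

### Step 5. Proof of (b) and (c)

Let $\phi:B(E)\to B(E)$ be a ucp map fixing $A$. Let $S\in B(E)$ and put $R=\phi(S)-S$. For $\omega,\eta\in\Omega$,
$$\theta_{\omega,\omega}\,S\,\theta_{\eta,\eta}=\langle S\eta,\omega\rangle\,\theta_{\omega,\eta}\in A.\tag{6}$$
Since $\phi$ is an $A$-bimodule map that fixes this element,
$$0=\theta_{\omega,\omega}\,R\,\theta_{\eta,\eta}=\langle\Gamma(R)\eta,\omega\rangle\,\theta_{\omega,\eta}.$$
At each $t$, the vectors $\omega(t)$ and $\eta(t)$ are arbitrary. Hence $\Gamma(R)=0$, and so $R=\Lambda\Gamma(R)=0$. Thus $B(E)$ is rigid as well as injective. By (E1), $B(E)=I(A)=I(B(\Omega))$. This proves (b).

Let $\theta=\theta_{\omega,\omega}$. By (6), $\theta A\theta\subset Z\theta$ is commutative. For an irreducible representation $(\pi,H)$ of $A$, strong density of $\pi(A)$ then makes $\pi(\theta)B(H)\pi(\theta)$ commutative. So $\pi(\theta)$ has rank at most one. Thus $A$ is the closed span of abelian elements, and Theorem B gives
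$$M_{\rm loc}(M_{\rm loc}(A))=I(A)=B(\Omega_{\rm wk}).$$
The rest of (c) follows from $A=K(\Omega)$, the identity $M(K(\Omega))=B(\Omega)$, and Lemma 2. ∎

## References

1. M. Argerami and D. R. Farenick, *Injective envelopes of separable C\*-algebras*, arXiv:math/0506309.
2. M. Argerami, D. Farenick and P. Massey, *Injective envelopes and local multiplier algebras of some spatial continuous trace C\*-algebras*, arXiv:1003.5726.
3. M. Argerami, D. Farenick and P. Massey, *Injective envelopes and local multiplier algebras of some spatial continuous trace C\*-algebras, II*, arXiv:1102.4869. Published as *Second-order local multiplier algebras of continuous trace C\*-algebras*, J. Math. Anal. Appl. 397 (2013).
4. F. Albiac and N. J. Kalton, *Topics in Banach Space Theory*, Springer, 2006.
5. J. Dixmier, *C\*-Algebras*, North-Holland, 1977.
6. J. M. G. Fell, *The structure of algebras of operator fields*, Acta Math. 106 (1961), 233–280.
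7. M. Frank and V. I. Paulsen, *Injective envelopes of C\*-algebras as operator modules*, Pacific J. Math. 212 (2003), 57–69.
8. M. Hamana, *Injective envelopes of C\*-algebras*, J. Math. Soc. Japan 31 (1979), 181–197.
9. E. C. Lance, *Hilbert C\*-Modules*, Cambridge University Press, 1995.
10. V. I. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge University Press, 2002.
11. G. K. Pedersen, *C\*-Algebras and Their Automorphism Groups*, Academic Press, 1979.
12. D. W. B. Somerset, *The local multiplier algebra of a C\*-algebra, II*, J. Funct. Anal. 171 (2000), 308–330.
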